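\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\ri}{ri}

\title{A short proof of the shape theorem and the variational formula\\ for the quenched Lyapunov exponent of\\ random walk in a random potential}
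\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the shape theorem and the cocycle variational formula of Janjigian, Nurbavliyev, and Rassoul-Agha for random walk in a stationary random potential with an arbitrary finite set of steps. The limit in each direction is obtained from a Cauchy criterion, by comparison with two points on a single rational ray, so the limit shape need not be constructed beforehand. A maximizing cocycle is obtained from a weighted sum of point-to-point partition functions and Koml\'os' theorem. One argument covers both positive and zero temperature.
\end{abstract}

\section{Introduction}

Random walk in a random potential is a common framework for polymers, random walk in a random environment, and first- and last-passage percolation. Its basic observable is the cost $a(0,x)$ of travel from the origin to $x$, and the linear growth rate $\alpha$ of this cost is the quenched Lyapunov exponent. Janjigian, Nurbavliyev, and Rassoul-Agha \cite{JNR} proved that $a(0,x)$ is approximated by $\alpha(x)$ locally uniformly in the direction of $x$, for general steps and without ergodicity. They also expressed $\alpha$ as a maximum over stationary cocycles. This paper gives simpler proofs of both theorems.

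The proof of the shape theorem in \cite{JNR} first builds $\alpha$. The exponent is defined in rational directions through conditional expectations, shown to be independent of how a direction is written in terms of steps, shown to be convex, locally bounded and locally Lipschitz, and then extended. Only after this is a general point $x$ compared with points on two different rational rays, where the continuity of $\alpha$ closes the gap.

We use one ray instead of two. Suppose $x\approx t\xi$, with $\xi$ interior to the cone generated by the steps, and let $s>0$ be small. If a rational $\zeta$ is close enough to $\xi$, then there are short admissible paths
\[
(1-s)t\zeta\ \longrightarrow\ x\ \longrightarrow\ (1+s)t\zeta .
\]
Kingman's theorem evaluates the costs of both outer points in terms of the same number. This confines $a(0,x)/t$ to a short interval, so the limit exists. No prior knowledge of $\alpha$ is needed, and its continuity and convexity follow afterwards in a few lines.

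The other simplification comes from the fact that $x\mapsto e^{-a(x,y)}$ is the least superharmonic function with value one at $y$. This gives subadditivity and one half of the variational formula. For the other half we sum these functions over $y$, with exponential weights, and obtain nearly optimal cocycles. The restricted-length polymer, which occupies Section 4 of \cite{JNR} and rests on \cite{RS,GRS}, is not needed. Koml\'os' theorem and Fatou's lemma then produce an optimal cocycle.

Apart from elementary convex analysis, the results we use without proof are the theorems of Birkhoff, Kingman, and Koml\'os.

\subsection*{Previous work}
Shape theorems go back to Richardson \cite{Ric} and Cox and Durrett \cite{CD}, and for random potentials to Sznitman \cite{Szn} and Zerner \cite{Zer}. Rassoul-Agha and Sepp\"al\"ainen \cite{RS} treated general steps for paths of fixed length. The idea of joining nearby points by a few straight segments, whose cost is controlled by condition \eqref{eq:L} below, is taken from \cite{RS,JNR}. Kazakevi\v cius \cite{Kaz} proved a shape theorem for subadditive functions on lattice semigroups, under ergodicity and finite-range dependence assumptions. There too the limit function is constructed first.

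Cocycle formulas originate in homogenization; see \cite{KV} and, for lattice models, \cite{RSY,GRS,Kri}. Taking the logarithmic gradient of a discounted sum of partition functions is a device from this literature, used in \cite{RSY,JNR} with the discount placed on the length of the path. We place it on the endpoint. The minimality of hitting probabilities among superharmonic functions is classical potential theory, and Burkholder \cite{Bur} used Koml\'os' theorem to extract an additive process from a subadditive one. Groathouse, Janjigian, and Rassoul-Agha \cite{GJR} construct, by a much longer argument, generalized Busemann functions, which satisfy the constraint in the variational formula with equality. We do not obtain that stronger property.

\section{Setting, notation, and main results}

Let $(\Omega,\mathfrak S,\P)$ be a probability space on which $\Z^d$ acts by measure-preserving maps $T_x$. Let $\cR\subset\Z^d$ be a finite set of at least two \emph{steps}, $p:\cR\to(0,1)$ a probability vector, and $V:\Omega\times\cR\to\R$ a measurable \emph{potential}. A path is \emph{admissible} if its increments lie in $\cR$. Under $P_x$, with expectation $E_x$, let $X_n$ be the random walk from $x$ with step law $p$, and put $\tau_y=\inf\{n\ge1:X_n=y\}$. We write $|\cdot|$ for the $\ell^1$ norm and $r=\max_{z\in\cR}|z|$.

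Let $\cG_+$, $\cC_+$, and $\cU$ be the semigroup (with $0$), the convex cone, and the convex hull generated by $\cR$. For $y-x\in\cG_+\setminus\{0\}$ define
\begin{align*}
a(x,y)&=-\log E_x\Bigl[\exp\Bigl\{-\sum_{k=0}^{\tau_y-1}V(T_{X_k}\w,X_{k+1}-X_k)\Bigr\}\one\{\tau_y<\infty\}\Bigr],\\
a_\infty(x,y)&=\inf\sum_{k=0}^{n-1}V(T_{x_k}\w,x_{k+1}-x_k).
\end{align*}
The infimum runs over admissible paths $(x_0,\dots,x_n)$ of any length that start at $x$ and visit $y$ only at their last point. Put $a(x,x)=a_\infty(x,x)=0$.

If $0\in\cU$, let $\cR_0$ be the set of steps in the face of $\cU$ whose relative interior contains $0$. Otherwise let $\cR_0=\varnothing$. For a face $\cA\ne\{0\}$ of $\cC_+$, with relative interior $\ri\cA$, write $\cR'=\cR\cap\cA$ and let $S$ and $G$ be the semigroup (with $0$) and the group generated by $\cR'$. For $\delta>0$ put
\[
\cA_\delta=\bigl\{\xi\in\cA\setminus\{0\}:\operatorname{dist}(\xi/|\xi|,\cA\setminus\ri\cA)\ge\delta\bigr\}.
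\]
For $z\in\cR'\setminus\{0\}$, a measurable $\psi:\Omega\to\R_+$ belongs to $\cL_{z,\cR'}$ if
\begin{equation}\label{eq:L}
\varlimsup_{\e\searrow0}\ \varlimsup_{N\to\infty}\ \max_{x\in S,\,|x|\le N}\ \frac1N\sum_{0\le k\le\e N}\psi(T_{x+kz}\w)=0\qquad\P\text{-a.s.}
\end{equation}

The first result is Theorem 2.7 and Corollary 2.11 of \cite{JNR}.

\begin{theorem}\label{thm:shape}
Suppose that $V^+(\cdot,z)\in L^1$ for all $z\in\cR$ and that one of the following holds.
\begin{enumerate}[label={\rm(\roman*)}]
\item For some $c\in\R$, almost surely $V(\cdot,z)\ge0$ for $z\in\cR_0$ and $V(\cdot,z)\ge c$ for $z\in\cR\setminus\cR_0$.
\item $0\notin\cU$, $\Omega=\Gamma^{\Z^d}$ with the coordinate shifts, $\P$ has a finite range of dependence, $V$ depends on finitely many coordinates, and $V^-(\cdot,z)\in L^q$ for all $z\in\cR$ and some $q>d$.
\end{enumerate}
Let $\cA\ne\{0\}$ be a face of $\cC_+$ such that $V^+(\cdot,z)\in\cL_{z,\cR'}$ for all $z\in\cR'\setminus\{0\}$. Then there is a process $\{\alpha(\xi):\xi\in\ri\cA\}$ with the following almost sure properties, where $\alpha(0)=0$.
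\begin{enumerate}[label={\rm(\alph*)}]
\item $|\alpha(\xi)|\le C|\xi|$ on $\ri\cA$, for an integrable random variable $C>0$.
\item $\alpha(s\xi)=s\alpha(\xi)$ and $\alpha(\xi+\zeta)\le\alpha(\xi)+\alpha(\zeta)$ for all $s\ge0$ and $\xi,\zeta\in\ri\cA$. The function $\alpha$ is convex and continuous on $\ri\cA$.
\item For every $\delta>0$,
\begin{equation}\label{eq:shape}
\varlimsup_{|x|\to\infty,\ x\in\cG_+\cap\cA_\delta}\frac{|a(0,x)-\alpha(x)|}{|x|}=0 .
\end{equation}
\item Whenever $t_n\to\infty$, $x_n\in\cG_+\cap\cA$, and $x_n/t_n\to\xi\in\ri\cA$, we have $a(0,x_n)/t_n\to\alpha(\xi)$.
\end{enumerate}
If $\P$ is ergodic under $\{T_z:z\in\cR'\}$, then $\alpha$ and $C$ are deterministic. All of this also holds for $a_\infty$, with a process $\alpha_\infty$ in place of $\alpha$.
\end{theorem}

\begin{remark}
The hypotheses differ from those printed in the arXiv version of \cite{JNR} in two places. First, an assumption on $V^+(\cdot,0)$ is dropped, since we do not need it. Second, (ii) is printed there with $V^+\in L^q$, whereas the proof \cite[Lemma 3.12]{JNR} uses $V^-\in L^q$. The printed sign is a misprint, and the statement is false with it. Indeed, if $\cR=\{e_1,e_2\}$ and $V=-\w_0$, with i.i.d.\ $\w_x\ge0$ of infinite mean, then $V^+=0$, but a single staircase path gives $a(0,n(e_1+e_2))/n\to-\infty$.
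\end{remark}

The hypotheses pass from $\cA$ to each of its nonzero faces. The relative interiors of the faces partition $\cA$, so Theorem \ref{thm:shape} defines $\alpha$ and $\alpha_\infty$ on all of $\cA$.

Let $\cK_\cA$ be the set of integrable random fields $\{B(x,y):x,y\in G\}$ that are \emph{covariant cocycles}: almost surely, for all $x,y,v\in G$,
\[
B(x,y)+B(y,v)=B(x,v)\quad\text{and}\quad B(x+v,y+v)=B(x,y)\circ T_v .
\]
Let $\cI$ be the $\sigma$-algebra of events invariant under $\{T_x:x\in G\}$. Since $\E[B(0,x)\,|\,\cI]$ is additive in $x\in G$, it equals $-h(B)\cdot x$ for a random vector $h(B)$. Let $\cK_\cA^+(V)$ and $\cK^+_{\cA,\infty}(V)$ consist of the $B\in\cK_\cA$ for which, respectively,
\[
\sum_{z\in\cR'}p(z)e^{-V(\w,z)-B(0,z)}\le1\quad\text{a.s.}\qquad\text{and}\qquad
\min_{z\in\cR'}\{V(\w,z)+B(0,z)\}\ge0\quad\text{a.s.}
\]
The second result is Theorem 2.13 of \cite{JNR}.

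\begin{theorem}\label{thm:var}
Under the hypotheses of Theorem \ref{thm:shape}, every $B\in\cK_\cA^+(V)$ satisfies, almost surely,
\begin{equation}\label{eq:weak}
\alpha(\xi)\ge h(B)\cdot\xi\qquad\text{for all }\xi\in\cA .
\end{equation}
If $\P$ is ergodic under $\{T_z:z\in\cR'\}$, then for each $\xi\in\ri\cA$,
\[
\alpha(\xi)=\max_{B\in\cK_\cA^+(V)}h(B)\cdot\xi ,
\]
and in particular the maximum is attained. The same holds for $\alpha_\infty$ and $\cK^+_{\cA,\infty}(V)$.
\end{theorem}

Remark \ref{rem:nonerg} shows that equality in \eqref{eq:weak} is attained on $\ri\cA$ even without ergodicity.

For completeness we also deduce Theorem 2.16 of \cite{JNR}. Define the Green's function
\[
g(x,y)=\sum_{m\ge0}E_x\Bigl[\exp\Bigl\{-\sum_{k=0}^{m-1}V(T_{X_k}\w,X_{k+1}-X_k)\Bigr\}\one\{X_m=y\}\Bigr].
\]
Let $R_\e$ be the least norm of a point $x$, in the semigroup generated by $\cR_0$, such that $V(T_x\w,z)\ge\e$ for some $z\in\cR_0$.

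\begin{theorem}\label{thm:green}
Assume the hypotheses of Theorem \ref{thm:shape}. If $P_0$ is transient, or if $\E[R_\e^d]<\infty$ for some $\e>0$, then \eqref{eq:shape} holds almost surely with $-\log g(0,x)$ in place of $a(0,x)$.
\end{theorem}

\section{The quenched Lyapunov exponent and the proof of Theorem \ref{thm:shape}}\label{sec:shape}

We treat the two temperatures together. For $v=(v_z)\in\R_+^{\cR'}$ put
\[
\|v\|=\sum_{z\in\cR'}p(z)v_z\quad\text{at positive temperature},\qquad
\|v\|=\max_{z\in\cR'}v_z\quad\text{at zero temperature}.
\]
In this section and the next, $a$, $\alpha$, and $\cK^+_\cA(V)$ stand for their zero-temperature versions in the second case. In both cases $\|\cdot\|$ is monotone, homogeneous, and countably subadditive, and $p(z)v_z\le\|v\|\le\max_{z'}v_{z'}$.

We need three standard facts about polyhedra \cite[Sections 6, 18, 19]{Roc}.
\begin{itemize}
\item The face $\cA$ is the cone generated by $\cR'$, and a sum of steps lies in $\cA$ only if each summand does. So $\cG_+\cap\cA=S$, and admissible paths from $x$ to $y\in x+S$ use only steps in $\cR'$. Also, $\sum_{z\in\cR'}\gamma_zz\in\cA$ is the limit of $t^{-1}\sum_z\fl{t\gamma_z}z$ as $t\to\infty$. In particular the points $y/m$, with $y\in S$ and $m\in\N$, are dense in $\cA$.
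\item The sets
\[
U_\e=\Bigl\{\sum_{z\in\cR'}\gamma_zz:0<\gamma_z<\e\text{ for all }z\Bigr\},\qquad \e>0,
\]
are open in $W=\operatorname{span}\cR'$, being linear images of open cubes. Their union is $\ri\cA$. Hence $\cA+\ri\cA\subset\ri\cA$.
\item There is $\ell\in\R^d$ with $\ell\cdot z=0$ on $\cR_0$ and $\ell\cdot z\ge1$ on $\cR\setminus\cR_0$. This is because faces of a polytope are exposed or, if $0\notin\cU$, by separation. So loops use only steps in $\cR_0$, and under either (i) or (ii) the potential is nonnegative along every loop.
\end{itemize}

Call $f:G\to\R_+$ \emph{superharmonic} if $Qf\le f$, where
\[
Qf(x)=\bigl\|\bigl(e^{-V(T_x\w,z)}f(x+z)\bigr)_{z\in\cR'}\bigr\| .
\]
For $x,y\in G$ let $u_y(x)=e^{-a(x,y)}$ if $y-x\in S$ and $u_y(x)=0$ otherwise.

\begin{lemma}\label{lm:super}
Almost surely, for each $y\in G$, the function $u_y$ is finite and superharmonic, and every superharmonic $f$ satisfies $f\ge f(y)u_y$.
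\end{lemma}

\begin{proof}
Define $u_y^n$ like $u_y$, using only paths of at most $n$ steps, so that $u_y^n\uparrow u_y$. We have $u_y^0=\one_{\{y\}}$ and $u_y^n(y)=1$. Splitting off the first step gives $u_y^{n+1}=Qu_y^n$ away from $y$. By induction $f\ge f(y)u_y^n$ for every superharmonic $f$, which proves the last claim.

Under (i) the function $f(x)=e^{-|c|\ell\cdot x}$ is superharmonic, so
\begin{equation}\label{eq:lower}
a(x,y)\ge-|c|\,\ell\cdot(y-x).
\end{equation}
Under (ii) there are finitely many paths from $x$ to $y$. In both cases $u_y$ is finite.

Letting $n\to\infty$ gives $Qu_y=u_y$ away from $y$. Finally, $Qu_y(y)$ is a sub-probability average, or a supremum, of $e^{-\sum V}$ over first-return loops at $y$. Hence $Qu_y(y)\le1=u_y(y)$.
\end{proof}

Taking $f=u_v$ in the lemma gives subadditivity, and a one-step path gives an upper bound. For $y-x\in S$, $v-y\in S$, and $z\in\cR'$,
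\begin{equation}\label{eq:sub}
a(x,v)\le a(x,y)+a(y,v),\qquad a(x,x+z)\le\psi_z(T_x\w),
\end{equation}
where $\psi_z=V^+(\cdot,z)-\log p(z)\in L^1$.

Kingman's theorem \cite{Kin} says the following. If $T$ preserves $\P$, $f_1^+\in L^1$, and $f_{m+n}\le f_m+f_n\circ T^m$, then $f_n/n$ converges a.s.\ to a $T$-invariant limit $f\in[-\infty,\infty)$, with $f^+\in L^1$ and $\E f=\lim\E f_n/n$. By \eqref{eq:sub} it applies to $f_n=a(0,nx)$ for $x\in S$. We claim that, for a deterministic $K\ge0$,
\begin{equation}\label{eq:mu}
\mu(x):=\lim_{n\to\infty}\frac{a(0,nx)}n\ge-K|x|\qquad\text{a.s., for all }x\in S .
\end{equation}
Under (i) this follows from \eqref{eq:lower}. Under (ii), paths from $0$ to $x$ have at most $\ell\cdot x$ steps, so Lemma \ref{lm:greedy} gives $\E a(0,x)\ge-K|x|$ and hence $\E\mu(x)\ge-K|x|$. Finite range of dependence makes $T_x$ mixing for $x\ne0$, so $\mu(x)$ is constant and \eqref{eq:mu} follows.

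The next lemma is the only place where \eqref{eq:L} is used.

\begin{lemma}\label{lm:short}
Almost surely, for all $M,\eta>0$ there is $\e>0$ with the following property. If $t_n\to\infty$, $x_n,y_n\in S$, $x_n/t_n\to\xi$ with $|\xi|<M$, and $(y_n-x_n)/t_n\to v\in U_\e$, then
\[
\varlimsup_{n\to\infty}\frac{a(0,y_n)-a(0,x_n)}{t_n}\le\eta .
\]
\end{lemma}

\begin{proof}
Let $\e\le1$ and write $v=\sum_{z\in\cR'}\gamma_zz$ with $0<\gamma_z<\e$. The vector $y_n-x_n-\sum_z\fl{t_n\gamma_z}z$ lies in the lattice $G$ and has norm $o(t_n)$. So its coordinates in a fixed basis of $G$ are $o(t_n)$. Each basis vector is an integer combination of $\cR'$, and therefore
\[
y_n-x_n=\sum_{z\in\cR'}b_{n,z}z\qquad\text{with }b_{n,z}\in\Z\text{ and }b_{n,z}/t_n\to\gamma_z .
\]
For large $n$ we have $0\le b_{n,z}\le\e t_n$. Walk from $x_n$ to $y_n$ along one straight segment of $b_{n,z}$ steps for each nonzero $z\in\cR'$. Put $M'=M+r|\cR'|$ and $N=\lceil M't_n\rceil\ge t_n$. For large $n$ every segment starts at a point of $S$ of norm at most $N$, so \eqref{eq:sub} gives
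\[
\frac{a(0,y_n)-a(0,x_n)}{t_n}\le\frac N{t_n}\sum_{z\in\cR'\setminus\{0\}}\ \max_{x\in S,\,|x|\le N}\ \frac1N\sum_{0\le k\le\e N}\psi_z(T_{x+kz}\w).
\]
Here $N/t_n\to M'$ and $\psi_z\in\cL_{z,\cR'}$. By \eqref{eq:L}, the upper limit of the right side is at most $\eta$ once $\e$ is small, and the choice of $\e$ depends only on $\w$, $M$, and $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shape}]
In Steps 1 and 2 we fix an $\w$ for which \eqref{eq:mu} and Lemma \ref{lm:short} hold.

\medskip\noindent\emph{Step 1: the limit exists.}
Fix $\xi\in\ri\cA$ and $\eta\in(0,1)$. Put $M=|\xi|+1$ and take $\e$ from Lemma \ref{lm:short}. Since $\xi$ is a combination of $\cR'$ with positive coefficients, there is $s\in(0,\eta)$ with $s\xi\in U_\e$. Since $U_\e$ is open in $W$, we can choose $\zeta=y/m$, with $y\in S$ and $m\in\N$, so close to $\xi$ that $|\zeta|<M$ and
\[
\xi-(1-s)\zeta\in U_\e,\qquad(1+s)\zeta-\xi\in U_\e .
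\]
Let $\lambda=\mu(y)/m$. By \eqref{eq:mu}, $\lambda\ge-KM$.

Now take any $t_n\to\infty$ and $x_n\in S$ with $x_n/t_n\to\xi$. The points $y_n^\pm=\fl{(1\pm s)t_n/m}\,y$ satisfy
\[
y_n^\pm/t_n\to(1\pm s)\zeta\qquad\text{and}\qquad a(0,y_n^\pm)/t_n\to(1\pm s)\lambda .
\]
Lemma \ref{lm:short}, applied to the pairs $(x_n,y_n^+)$ and $(y_n^-,x_n)$, gives
\[
(1+s)\lambda-\eta\ \le\ \varliminf_{n\to\infty}\frac{a(0,x_n)}{t_n}\ \le\ \varlimsup_{n\to\infty}\frac{a(0,x_n)}{t_n}\ \le\ (1-s)\lambda+\eta .
\]
The two outer numbers do not depend on the sequences, and they differ by $2\eta-2s\lambda\le2\eta(1+KM)$. As $\eta$ is arbitrary, $a(0,x_n)/t_n$ has a finite limit that depends only on $\xi$. Call it $\alpha(\xi)$. This proves (d). Each $\alpha(\xi)$ is measurable, being a limit along a deterministic sequence.

\medskip\noindent\emph{Step 2: continuity and uniformity.}
Rescaling $t_n$ shows that $\alpha$ is homogeneous. Suppose $\xi_k\to\xi$ in $\ri\cA$. By (d) there are $t_k\ge k$ and $x_k\in S$ with
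\[
|x_k/t_k-\xi_k|<1/k\qquad\text{and}\qquad|a(0,x_k)/t_k-\alpha(\xi_k)|<1/k .
\]
Then $x_k/t_k\to\xi$, and (d) gives $\alpha(\xi_k)\to\alpha(\xi)$. So $\alpha$ is continuous on $\ri\cA$.

The unit vectors of $\cA_\delta$ form a compact subset of $\ri\cA$. Thus any sequence in $S\cap\cA_\delta$ that tends to infinity has a subsequence with $x_n/|x_n|\to\xi\in\ri\cA$. Along it, both $a(0,x_n)/|x_n|$ and $\alpha(x_n)/|x_n|$ tend to $\alpha(\xi)$. This proves (c).

Note also that $\alpha=\mu$ on $S\cap\ri\cA$. By \eqref{eq:mu}, homogeneity, and continuity, $\alpha(\xi)\ge-K|\xi|$ on $\ri\cA$.

\medskip\noindent\emph{Step 3: shift invariance.}
Fix $\zeta\in\ri\cA$ and deterministic $y_n\in S$ with $y_n/n\to\zeta$. For $z\in\cR'$,
\[
a(0,z+y_n)\le a(0,z)+a(0,y_n)\circ T_z ,
\]
so $\alpha(\zeta)\le\alpha(\zeta)\circ T_z$ a.s. The two sides have the same law, so they are a.s.\ equal. In the ergodic case $\alpha(\zeta)$ is therefore a.s.\ constant, and by continuity the whole function $\alpha$ is deterministic.

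\medskip\noindent\emph{Step 4: subadditivity and the linear bound.}
With $\zeta$ and $y_n$ as in Step 3, and $x\in S$,
\[
\frac{a(0,nx+y_n)}n\le\frac{a(0,nx)}n+\frac{a(0,y_n)}n\circ T_{nx}.
\]
By Step 3 and stationarity, the last term tends to $\alpha(\zeta)$ in probability. Hence $\alpha(x+\zeta)\le\mu(x)+\alpha(\zeta)$ a.s. By continuity and homogeneity, almost surely
\begin{equation}\label{eq:add}
\alpha(\gamma x+\zeta)\le\gamma\mu(x)+\alpha(\zeta)\qquad\text{for all }\gamma\ge0,\ x\in S,\ \zeta\in\ri\cA .
\end{equation}
If $x\in S\cap\ri\cA$, then $\gamma\mu(x)=\alpha(\gamma x)$, and such points $\gamma x$ are dense in $\ri\cA$. So $\alpha$ is subadditive, and (b) is proved.

By Carath\'eodory's theorem, each $\xi\in\ri\cA$ can be written as $\sum_{z\in\cR'}\gamma_zz$, with $\gamma_z\ge0$ supported on a linearly independent set. There are finitely many such sets, so $\gamma_z\le C_0|\xi|$ for a constant $C_0$. Applying \eqref{eq:add} once for each $z$ gives
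\[
\alpha(\xi)=\alpha(\xi+\xi)-\alpha(\xi)\le C_0|\xi|\sum_{z\in\cR'}\mu(z)^+ .
\]
Together with the lower bound in Step 2, this shows that $C=1+\sup\{|\alpha(\xi)|:\xi\in\ri\cA,\ |\xi|=1\}$ is integrable. It is deterministic when $\alpha$ is. This proves (a).
\end{proof}

\section{Proof of Theorem \ref{thm:var}}

In the notation of Section \ref{sec:shape}, a cocycle $B\in\cK_\cA$ belongs to $\cK_\cA^+(V)$ exactly when
\begin{equation}\label{eq:K}
\bigl\|\bigl(e^{-V(\w,z)-B(0,z)}\bigr)_{z\in\cR'}\bigr\|\le1\qquad\text{a.s.}
\end{equation}

\noindent\emph{Step 1: the inequality.}
Let $B\in\cK_\cA^+(V)$ and $x\in S$. By \eqref{eq:K} the function $e^{-B(0,\cdot)}$ is superharmonic, so Lemma \ref{lm:super} gives $a(0,nx)\ge-B(0,nx)$. By Birkhoff's theorem, $B(0,nx)/n$ converges a.s.\ and in $L^1$. For $z\in\cR'$,
\[
B(0,nx)-B(0,nx)\circ T_z=B(0,z)-B(0,z)\circ T_{nx},
\]
and the right side is bounded in $L^1$. The limit is therefore invariant under every such $T_z$. It then equals its conditional expectation given $\cI$, which is $-h(B)\cdot x$. Thus $\mu(x)\ge h(B)\cdot x$ a.s.\ for all $x\in S$. On the relative interior of each nonzero face of $\cA$, the function $\alpha$ is homogeneous and continuous and agrees with $\mu$ at the points of $S$. This proves \eqref{eq:weak}.

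\medskip\noindent\emph{Step 2: a linear lower bound up to the boundary.}
Assume ergodicity, fix $\xi\in\ri\cA$, and let $h$ be a subgradient of $\alpha$ at $\xi$. By homogeneity, $h\cdot\xi=\alpha(\xi)$ and $h\cdot\zeta\le\alpha(\zeta)$ for all $\zeta\in\ri\cA$. We claim that almost surely
\begin{equation}\label{eq:bdry}
\varliminf_{|x|\to\infty,\ x\in S}\frac{a(0,x)-h\cdot x}{|x|}\ge0 .
\end{equation}
By compactness it suffices to consider $x_n\in S$ with $t_n=|x_n|\to\infty$ and $x_n/t_n\to\zeta\in\cA$. Given $\eta>0$, take $\e$ from Lemma \ref{lm:short} with $M=2$. Choose $v\in U_\e$ with $|h\cdot v|\le\eta$, and $y_n\in S$ with $y_n/t_n\to\zeta+v\in\ri\cA$. The lemma and Theorem \ref{thm:shape}(d) give
\[
\varliminf_{n\to\infty}\frac{a(0,x_n)}{t_n}\ge\alpha(\zeta+v)-\eta\ge h\cdot\zeta-2\eta ,
\]
and \eqref{eq:bdry} follows.

\medskip\noindent\emph{Step 3: approximate maximizers.}
For $j\in\N$ define
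\[
F_j=\sum_{y\in G}u_y(0)\,e^{h\cdot y-|y|/j}.
\]
The term $y=0$ gives $F_j\ge1$, and \eqref{eq:bdry} gives $F_j<\infty$ a.s. For $z\in\cR'$, a shift of the summation index yields
\[
e^{h\cdot z}F_j\circ T_z=\sum_{y\in G}u_y(z)\,e^{h\cdot y-|y-z|/j}\le e^{r/j}\sum_{y\in G}u_y(z)\,e^{h\cdot y-|y|/j}.
\]
Multiply by $e^{-V(\w,z)}$, apply $\|\cdot\|$, and use $Qu_y(0)\le u_y(0)$. This shows that the covariant cocycle
\[
B_j(x,y)=\log F_j\circ T_x-\log F_j\circ T_y-h\cdot(y-x)
\]
satisfies
\begin{equation}\label{eq:approx}
\bigl\|\bigl(e^{-V(\w,z)-B_j(0,z)}\bigr)_{z\in\cR'}\bigr\|\le e^{r/j}.
\end{equation}

Next we check that, for $z\in\cR'$,
\begin{equation}\label{eq:mean}
B_j(0,z)\ge-\psi_z-r\qquad\text{and}\qquad\E B_j(0,z)\le-h\cdot z .
\end{equation}
The first bound follows from \eqref{eq:approx}. For the second, put $\phi=\log F_j\ge0$ and $D=\phi-\phi\circ T_z$. By the first bound, $D^-\in L^1$. The bounded variables $\phi\wedge k-(\phi\wedge k)\circ T_z$ have mean zero, are at least $-D^-$, and tend to $D$ as $k\to\infty$. Fatou's lemma gives $\E D\le0$, as required.

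\medskip\noindent\emph{Step 4: passage to the limit.}
Koml\'os' theorem \cite{Kom} says that a sequence bounded in $L^1$ has a subsequence such that, along every further subsequence, the Ces\`aro means converge a.s.\ to one integrable limit. By \eqref{eq:mean}, the sequence $B_j(0,z)$ is bounded in $L^1$. Applying the theorem for each $z\in\cR'$ in turn, we find $j_1<j_2<\cdots$ such that the averages $\bar B_n=n^{-1}\sum_{i=1}^nB_{j_i}$ converge a.s.\ at every pair $(0,z)$, with integrable limits.

Each $\bar B_n(x,y)$ is a finite sum of terms $\pm\bar B_n(0,z)\circ T_v$, with signs and indices that do not depend on $n$. So $\bar B_n$ converges a.s.\ at every pair, and the limit $B$ belongs to $\cK_\cA$. The left side of \eqref{eq:approx} is a convex and continuous function of $(B_j(0,z))_z$, so $B$ satisfies \eqref{eq:K}. By \eqref{eq:mean} and Fatou's lemma,
\[
h(B)\cdot z=-\E B(0,z)\ge h\cdot z\qquad\text{for all }z\in\cR' .
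\]
Since $\xi$ is a nonnegative combination of these steps, $h(B)\cdot\xi\ge h\cdot\xi=\alpha(\xi)$. Together with \eqref{eq:weak}, this completes the proof.\qed

\begin{remark}\label{rem:nonerg}
Without ergodicity, let $h$ be the subgradient of $\alpha$ at $\xi$ that lies in $W$ and has least Euclidean norm. The subgradients in $W$ form a nonempty compact convex set whose support function is the directional derivative of $\alpha$ at $\xi$ \cite[Theorem 23.4]{Roc}. So $h$ is measurable and a.s.\ invariant under $\{T_x:x\in G\}$. It is integrable by Theorem \ref{thm:shape}(a), because $h\cdot v\le\alpha(\xi+v)-\alpha(\xi)$ for all $v$ in a fixed small ball of $W$. Steps 2--4 apply with $-\E[h\cdot z]$ on the right of the second bound in \eqref{eq:mean}. They give $B\in\cK_\cA^+(V)$ with $\E[h(B)\cdot\xi]\ge\E\alpha(\xi)$. By \eqref{eq:weak}, $h(B)\cdot\xi=\alpha(\xi)$ a.s.
\end{remark}

\section{Proof of Theorem \ref{thm:green}}

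This deduction follows \cite[Section 6]{JNR} and \cite[Lemma 5]{Zer}, and we claim no simplification here. Decomposing paths at their visits to the endpoint gives
\[
g(0,x)=e^{-a(0,x)}\,g(0,0)\circ T_x\qquad\text{and}\qquad g(0,0)=(1-\theta)^{-1},
\]
where $\theta=E_0[e^{-\sum V}\one\{\tau_0<\infty\}]$ and the sum is taken along the walk up to time $\tau_0$. By \eqref{eq:shape}, it suffices to show that $\log g(0,0)\circ T_x=o(|x|)$ a.s. This follows from the Borel--Cantelli lemma once we know that $\log g(0,0)\in L^d$.

The potential is nonnegative along loops, so $\theta\le P_0(\tau_0<\infty)$. If the walk is transient, $\log g(0,0)$ is therefore bounded. If it is recurrent, every step lies on a loop. Then $\cR_0=\cR$ and $\cG_+$ is a group. Expanding in a basis of this group, we can write any $x\in\cG_+$ as a sum of at most $C_1|x|$ steps. So some loop at $0$, of length at most $C_2(1+R_\e)$, contains a step on which $V\ge\e$. One of its excursions from $0$ contains that step, and hence
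\[
1-\theta\ge(1-e^{-\e})\bigl(\min_zp(z)\bigr)^{C_2(1+R_\e)} .
\]
Thus $0\le\log g(0,0)\le C_3(1+R_\e)\in L^d$, where $C_1,C_2,C_3$ are deterministic.\qed

\appendix
\section{The greedy path bound}

The following estimate is needed only under (ii). It is a form of the greedy lattice animal bound of \cite{CGGK,Mar}; see also \cite[Lemma 3.1]{RS}. We include the usual coarse-graining proof. Below, $C$ denotes deterministic constants.

\begin{lemma}\label{lm:greedy}
Assume {\rm(ii)} and let $Y=\max_{z\in\cR}V^-(\cdot,z)$. Let $H_n$ be the maximum of $\sum_{k=0}^{n-1}Y(T_{x_k}\w)$ over admissible paths with $x_0=0$. Then $\E H_n\le Cn$.
\end{lemma}

\begin{proof}
We have $Y=\int_0^\infty\one\{Y>s\}\,ds$, and $\int_0^\infty\P(Y>s)^{1/d}ds<\infty$ because $Y\in L^q$ with $q>d$. Moreover, $\Z^d$ splits into finitely many residue classes, within each of which the variables $Y\circ T_x$ are independent. It therefore suffices to replace the weights by independent $\{0,1\}$-valued variables $I_x$ with means at most $\rho\in(0,1]$, and to prove that $\E H_n\le Cn\rho^{1/d}$.

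Admissible paths are self-avoiding, since $0\notin\cU$. If $n\rho^{1/d}\le1$, summing over all sites within distance $rn$ of the origin gives $\E H_n\le Cn^d\rho\le Cn\rho^{1/d}$.

Otherwise put $L=\lceil\rho^{-1/d}\rceil\le n$ and $J=\lceil n/L\rceil\le2n\rho^{1/d}$. Tile $\Z^d$ by cubes of side $L$ and record which cubes contain $x_0,x_L,\dots,x_{(J-1)L}$. There are at most $C^J$ possible records. Each confines $x_0,\dots,x_{n-1}$ to a set $\Lambda$ of at most $CJL^d$ sites, and
\[
\E\exp\Bigl\{\sum_{x\in\Lambda}I_x\Bigr\}\le e^{(e-1)\rho|\Lambda|}\le e^{CJ}.
\]
Summing over the records and using Jensen's inequality, we get $\E H_n\le\log\E e^{H_n}\le CJ\le Cn\rho^{1/d}$.
\end{proof}

\end{document}
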